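\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Strong natural boundaries and the Picard property\\ for power series with independent coefficients}
\author{Claude}
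\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F=\sum X_kz^k$ have independent coefficients and radius of convergence one. The unit circle is almost surely a strong natural boundary for each deterministic perturbation of $F$ if and only if $\sum\E\min\{1,|X_k-X_k'|^2\}=\infty$, where $X_k'$ is an independent copy of $X_k$. This sharpens a theorem of Dostoglou and Valettas. Under this condition alone we prove that, almost surely, $F$ takes every complex value near every boundary point, and that the preimages of any prescribed value violate the Blaschke condition there. For symmetric coefficients and the whole disc these properties are due to Nazarov, Nishry and Sodin. An example shows that without symmetry the second property need not hold for all values at once.
\end{abstract}

\tableofcontents

\section{Introduction}

A function $f$, holomorphic in the unit disc $\D$, has the unit circle $\T$ as a \emph{strong natural boundary} (SNB) if
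\begin{equation}\label{eq:snb}
\sup_{0<r<1}\int_I\psi(|f(re^{i\theta})|)\,d\theta=\infty\quad\text{for every arc } I,
\end{equation}
with $\psi(t)=t$. This notion is due to Breuer and Simon \cite{BS}. As in \cite{DV}, one speaks of a $\psi$-(SNB) when $\psi$ is any \emph{test function}, that is, any non-decreasing unbounded map of $[0,\infty)$ into itself.

Throughout the paper
\[
F(z)=\sum_{k=0}^\infty X_kz^k
\]
has independent complex coefficients and, almost surely, radius of convergence $1$. Ordinary natural boundaries of such series were described by Ryll-Nardzewski \cite{RN}. Breuer and Simon obtained a strong one for uniformly bounded coefficients whose variances do not tend to zero. Dostoglou and Valettas \cite{DV} replaced these assumptions by a condition on the concentration function $Q(X,t)=\sup_v\PP(v\le X\le v+t)$.

\begin{theorem}[Dostoglou, Valettas, 2025]\label{thm:DV}
Suppose that the $X_k$ are real and that $\sum_k t_k^2(1-Q(X_k,t_k))=\infty$ for a bounded sequence $t_k\ge0$. Then, for each test function $\psi$, the circle is a.s.\ a $\psi$-(SNB) for $F$.
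\end{theorem}

They give separate criteria for symmetric and for bounded coefficients, and they ask what their condition implies about the zeros of $F$ \cite[\S4]{DV}.

For symmetric coefficients, Kahane \cite[p.\ xii]{Kah} had asked whether a Rademacher series with $\sum|X_k|^2=\infty$ must map $\D$ onto $\C$. After work of Offord \cite{Off}, Murai \cite{Mur}, and Jacob and Offord \cite{JO}, this was settled in \cite{NNS}.

\begin{theorem}[Nazarov, Nishry, Sodin, 2013]\label{thm:NNS}
Suppose that the $X_k$ are symmetric and $\sum_k|X_k|^2=\infty$ a.s. Then, almost surely, $\sum_{F(z)=w}(1-|z|)=\infty$ for all $w\in\C$.
\end{theorem}

We treat both problems for arbitrary independent coefficients. Our only hypothesis is
\begin{equation}\label{eq:D}
\sum_{k=0}^\infty\E\min\{1,|X_k-X_k'|^2\}=\infty,
\end{equation}
where $(X_k')$ is an independent copy of $(X_k)$. It is strictly weaker than the hypothesis of Theorem \ref{thm:DV}, and it also follows from that of Theorem \ref{thm:NNS}; see Remark \ref{rem:compare}. In Section \ref{S:snb} we show that it is the exact condition for strong natural boundaries. This is the easy part of the paper.

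\begin{theorem}\label{thm:snb}
\begin{itemize}
\item[(i)] If \eqref{eq:D} holds, there are deterministic radii $r_n\uparrow1$ such that, almost surely, $|F(r_ne^{i\theta})|\to\infty$ for almost every $\theta$. In particular, a.s.\ the circle is a $\psi$-(SNB) for all test functions $\psi$.
\item[(ii)] If \eqref{eq:D} fails, there is a deterministic $g$, holomorphic in $\D$, with $F-g\in\bigcap_{p<\infty}H^p$ a.s.
\end{itemize}
\end{theorem}

In case (ii), $F$ has a (SNB) exactly when $g$ has one, so the randomness plays no role.

Our main result, proved in Section \ref{S:picard}, is that the same hypothesis forces a singularity of Picard type, without exceptional values, at every point of the circle.

\begin{theorem}\label{thm:picard}
If \eqref{eq:D} holds then, almost surely,
\[
F\big(\D\cap D(\zeta,\delta)\big)=\C\qquad\text{for all }\zeta\in\T\text{ and all }\delta>0.
\]
Thus a.s.\ $F$ takes every complex value infinitely often near every boundary point.
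\end{theorem}

In Section \ref{S:blaschke} we count the preimages of a prescribed value, or of a prescribed moving target.

\begin{theorem}\label{thm:blaschke}
Suppose that \eqref{eq:D} holds, and let $g$ be a deterministic holomorphic function in $\D$. Then, almost surely,
\[
\sum_{z\in \D\cap D(\zeta,\delta):\ F(z)=g(z)}(1-|z|)=\infty\qquad\text{for all }\zeta\in\T\text{ and all }\delta>0.
\]
\end{theorem}

By Theorem \ref{thm:snb}(ii), this conclusion holds for every $g$ only if \eqref{eq:D} holds. In view of Theorem \ref{thm:NNS}, one would expect the Blaschke sums to diverge for all constants $g$ simultaneously. Section \ref{S:example} shows that this is false, so Theorems \ref{thm:picard} and \ref{thm:blaschke} cannot be merged.

\begin{theorem}\label{thm:example}
There are a holomorphic function $f$ in $\D$ and integers $1\le n_1<n_2<\cdots$ such that, for every choice of signs $\e_j=\pm1$, the function $F=f+\sum_j\e_jz^{n_j}$ satisfies $\sum_{F(z)=w}(1-|z|)<\infty$ for some $w\in[-1,1]$.
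\end{theorem}

Symmetrization turns $F$ into a Rademacher series plus an arbitrary holomorphic function. The log-integrability theorem behind Theorem \ref{thm:NNS} does not allow such a summand, and we do not use it. Instead we compare realizations which differ in finitely many signs, so that the summand cancels. If all of them omit nearly the same value, none can come very close to it (Proposition \ref{prop:lower}). Anti-concentration makes moderately close approaches rare, and Jensen's formula then gives a contradiction. In particular, this gives a different solution of Kahane's problem.

Section \ref{S:prelim} collects the tools. Two deterministic arguments are deferred to the appendices.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

We write $D(z,r)$ for an open disc and $\log^-t=\log^+(1/t)$. Zeros and poles are counted with multiplicity. Most of the work is done in the upper half-plane $\HH$, through the substitution $z=e^{i\tau}$, $\tau=x+iy$. We put
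\[
H_\ell=\{\tau\in\HH:|\tau|<\ell\},\qquad \chi(x)=(1-x^2/\ell^2)_+^3 .
\]
Double integrals over plane sets are taken with respect to area, and $\fint$ denotes an average. Constants $C$ may change from line to line. They may depend on the parameters $K,\ell,\tau_0$ once these have been fixed.

\subsection{Complex Analysis fundamentals}

We quote two classical results. The first is the theorem of Landau and Schottky in its sharp form \cite{Hem}.

\begin{fact}\label{f:schottky}
There is an absolute constant $C_0$ such that every holomorphic $\phi:\D\to\C\setminus\{0,1\}$ satisfies
\[
\Big|\frac{\phi'(0)}{\phi(0)}\Big|\le2\big(C_0+\big|\log|\phi(0)|\big|\big),\qquad
\big|\log|\phi(z)|\big|\le\frac{1+|z|}{1-|z|}\big(C_0+\big|\log|\phi(0)|\big|\big).
\]
\end{fact}

The second follows from Nevanlinna's second main theorem in the disc \cite[Chapter 2]{Hay}, whose exceptional radii are removed by the monotonicity of the characteristic.

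\begin{fact}\label{f:smt}
Let $\phi\not\equiv0,1$ be holomorphic in $\D$. If the zeros of $\phi$ and of $\phi-1$ satisfy the Blaschke condition, then $\int_0^{2\pi}|\log|\phi(re^{i\theta})||\,d\theta=O(\log\frac1{1-r})$ as $r\uparrow1$.
\end{fact}

We shall also use that the derivative of a conformal map of $H_\ell$ onto $\D$ is bounded on $H_\ell$, and bounded away from zero on $H_{\ell/2}$.

\begin{definition}
A holomorphic function $A$ is \emph{$K$-tame} on an open subset of $\HH$ if, on that set, it has no zeros and
\begin{equation}\label{eq:tame}
y\,|A'/A|\le K\big(1+\big|\log|A|\big|\big),\qquad \big|\log|A|\big|\le K/y .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:tame}
Let $A,B$ be holomorphic and zero-free on a real translate of some $H_R$, and suppose that $A-B$ is a non-constant entire function. Then $A$ is $K$-tame on $x_0+H_\ell$ for some integer $K$ and some rationals $x_0$ and $\ell>0$.
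\end{lemma}

\begin{proof}
Choose $x_0+H_{4\ell}$ inside the given half-disc so that $A-B$ has no zero on its closure. There $\phi=A/(A-B)$ omits $0$ and $1$, while $\log|A-B|$ and its gradient are bounded. For $\tau\in x_0+H_\ell$, apply the first inequality of Fact \ref{f:schottky} on $D(\tau,y)$ and the second on $D(x+i\ell,\ell)$. The centres $x+i\ell$ stay in a compact set, so \eqref{eq:tame} follows.
\end{proof}

Next come two local forms of Jensen's formula.

\begin{lemma}\label{lem:jensen}
Let $g\not\equiv0$ be meromorphic on $H_{4\ell}$. Let $N_0(g)$ and $N_\infty(g)$ be the sums of $\im p$ over its zeros and over its poles $p\in H_{4\ell}$, respectively.
\begin{itemize}
\item[(i)] For $0<t<\ell/2$,
\[
-2\pi N_\infty(g)-C\iint_{H_{2\ell}}y\big|\log|g|\big|\le\int\chi(x)\log|g(x+it)|\,dx\le2\pi N_0(g)+C\iint_{H_{2\ell}}y\big|\log|g|\big|.
\]
\item[(ii)] If $g$ has no pole in $D(\tau_0,1/K)\subset H_{4\ell}$ and $|g(\tau_0)|\ge1/2$, then
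\[
\iint_{H_{2\ell}}\big|\log|g|\big|\le C\Big(1+N_\infty(g)+\iint_{H_{4\ell}}\log^+|g|\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $[0,\ell/2]$ and to $0$ on $[\ell,\infty)$. The function $\varphi=\chi(x)\vartheta(y)(y-t)_+$ has compact support in $H_{2\ell}$, and $0\le\varphi\le y$. Its Laplacian is the measure $\chi(x)\,dx$ on the line $y=t$ plus a function bounded by $Cy$. Now use Green's formula
\[
\int\log|g|\,d(\Delta\varphi)=2\pi\sum_{\rm zeros}\varphi(p)-2\pi\sum_{\rm poles}\varphi(p).
\]

(ii) Map $H_{4\ell}$ conformally onto $\D$, sending $\tau_0$ to $0$. Apply Jensen's formula on the circle of radius $r$, integrate against $r\,dr$, and change variables back. A pole $p$ contributes at most the Green function of $H_{4\ell}$ at $(p,\tau_0)$. This is at most $\log|(p-\overline{\tau_0})/(p-\tau_0)|\le C\im p$.
\end{proof}

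The following estimate will replace Nevanlinna's lemma on the logarithmic derivative.

\begin{lemma}\label{lem:grad}
Let $V\subset\C$ be bounded and open, and let $\rho={\rm dist}(\cdot,\partial V)$. Let $\omega>0$ be a weight with $1/64\le\omega(\tau')/\omega(\tau)\le64$ whenever $|\tau'-\tau|\le\rho(\tau)/2$. Then, with an absolute constant $C$, every holomorphic $A$ with isolated zeros satisfies
\[
\iint_V\omega\rho\,|A'/A|\le C\iint_V\omega\big|\log|A|\big|.
\]
\end{lemma}

\begin{proof}
Let $u$ be subharmonic and integrable on $\D$. Testing $\Delta u$ against a bump function shows that the Riesz mass of $D(0,3/4)$ is at most $C\|u\|_1$. Subtracting the potential of this mass leaves a harmonic function on $D(0,3/4)$ with $L^1$ norm at most $C\|u\|_1$. Hence $\iint_{D(0,1/2)}|\nabla u|\le C\|u\|_1$.

Cover $V$ by discs $D(\tau_j,\rho(\tau_j)/4)$ whose doubles have bounded overlap. Apply the rescaled estimate to $u=\log|A|$ on each doubled disc, and sum.
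\end{proof}

\subsection{Probabilistic toolbox}

Let $\Omega=\{-1,1\}^{\{0,1,\dots\}}$ carry the uniform product measure, and let $\sigma_k:\Omega\to\Omega$ change the $k$-th sign. A \emph{shifted Rademacher series} is a random function
\begin{equation}\label{eq:shifted}
F_\e(z)=f(z)+\sum_{k=0}^\infty\e_kc_kz^k,\qquad \limsup_k|c_k|^{1/k}\le1,\quad\sum_k|c_k|^2=\infty,
\end{equation}
where $f$ and $(c_k)$ are deterministic and $f$ is holomorphic in $\D$. We write $G_\e(\tau)=F_\e(e^{i\tau})$. The next lemma is a variant of the reduction principle of \cite[\S1.7]{Kah}.

\begin{lemma}\label{lem:reduction}
Under \eqref{eq:D}, the law of $F$ is a mixture of laws of shifted Rademacher series.
\end{lemma}

\begin{proof}
Put $a_k=(X_k+X_k')/2$ and $c_k=(X_k-X_k')/2$, and take independent signs $\e_k$. Since $a_k+\e_kc_k$ selects $X_k$ or $X_k'$, these variables have the same joint law as the $X_k$. The series $f=\sum a_kz^k$ and $\sum c_kz^k$ converge in $\D$ a.s. The variables $\min\{1,|c_k|^2\}$ are independent and bounded, and their means have infinite sum. So $\sum|c_k|^2=\infty$ a.s. Now condition on $(a_k,c_k)_k$.
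\end{proof}

Rogozin's inequality \cite{Rog}, applied to real or imaginary parts, gives the following bound for $(b_k)\in\ell^2$ and $t>0$:
\begin{equation}\label{eq:rogozin}
\sup_{v\in\C}\PP\Big(\Big|\sum_k\e_kb_k-v\Big|\le t\Big)\le C\Big(\sum_k\min\{1,|b_k|^2/t^2\}\Big)^{-1/2}.
\end{equation}

We also need two standard ways of saying that a random variable with few values cannot depend strongly on many coordinates.

\begin{lemma}\label{lem:labels}
Let $W$ be a measurable function on $\Omega$ with at most $N$ values.
\begin{itemize}
\item[(i)] $\PP(W\circ\sigma_m\ne W)\to0$ as $m\to\infty$. In particular, $\PP(E\cap\sigma_mE)\to\PP(E)$ for every event $E$.
\item[(ii)] Let $\xi_1,\dots,\xi_J$ be the restrictions of $\e$ to disjoint finite sets of indices, and let $\xi_0$ consist of the remaining signs. Let $\Delta_j$ be the total variation distance between the conditional law of $\xi_j$ given $(\xi_0,\dots,\xi_{j-1},W)$ and the uniform law. Then $\E\Delta_j^2\le(\log N)/J$ for some $1\le j\le J$.
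\end{itemize}
\end{lemma}

\begin{proof}
For (i), approximate $W$ in probability by functions of finitely many signs. For (ii), the chain rule for mutual information gives
\[
\sum_{j=1}^JI(\xi_j;W\mid\xi_0,\dots,\xi_{j-1})\le\log N .
\]
By independence, the $j$-th term is the expected relative entropy of the conditional law in question with respect to the uniform one. Pinsker's inequality completes the proof. See \cite{CT} for both tools.
\end{proof}

\section{Main Results}

\subsection{The exact anti-concentration condition}\label{S:snb}

Since an omitted value may depend on the realization, we need a small-ball estimate that is uniform in the centre. For $y,t>0$ define the random variable
\[
\mu(y,t)=\sup_{w\in\C}\big|\{x\in[-\pi,\pi]:|F(e^{i(x+iy)})-w|<t\}\big|.
\]

\begin{lemma}\label{lem:smallball}
For a shifted Rademacher series,
\[
\E\mu(y,t)\le C\,S(y,t)^{-1/8},\qquad\text{where }\ S(y,t)=\sum_{k\ge1}\min\{1,|c_k|^2e^{-2ky}/t^2\}.
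\]
In particular, $\E\mu(y,t)\to0$ as $y\to0$, for each fixed $t$.
\end{lemma}

\begin{proof}
Let $p_k$ be the $k$-th term of $S=S(y,t)$. The square of $\mu(y,t)$ is at most the measure of the set of pairs $(x,x')$ with $|G_\e(x+iy)-G_\e(x'+iy)|\le2t$. By \eqref{eq:rogozin}, and because a probability is at most its square root, a given pair lies in this set with probability at most
\[
C\Big(\sum_{k\ge1}p_k\sin^2\tfrac{k(x-x')}2\Big)^{-1/4}\le CS^{-1/4}\sum_{k\ge1}\frac{p_k}S\Big|\sin\tfrac{k(x-x')}2\Big|^{-1/2}.
\]
The last step uses the convexity of $u^{-1/4}$. Integrating in $x$ and $x'$ gives $\E\mu(y,t)^2\le CS^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snb}]
(i) Lemmas \ref{lem:reduction} and \ref{lem:smallball}, with dominated convergence, give $\E\mu(y,t)\to0$ for $F$ itself. Choose $y_n\downarrow0$ with $\E\mu(y_n,n)\le2^{-n}$, and let $r_n=e^{-y_n}$. Almost surely $\sum_n\mu(y_n,n)<\infty$. In that case, for a.e.\ $\theta$, we have $|F(r_ne^{i\theta})|\ge n$ for all large $n$. Fatou's lemma now gives \eqref{eq:snb} for all $\psi$.

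(ii) By Fubini's theorem there are constants $a_k$ with $\sum_k\E\min\{1,|X_k-a_k|^2\}<\infty$. Let $Y_k=(X_k-a_k)\mathbf 1_{\{|X_k-a_k|\le1\}}$. Almost surely $X_k-a_k=Y_k$ for all large $k$. The variables $Y_k-\E Y_k$ are independent, centred and bounded by $2$, and their variances are summable. By Rosenthal's inequality, $\E|\sum(Y_k-\E Y_k)z^k|^p$ is bounded on $\D$ for each $p<\infty$. Integral means increase with the radius, so this series is a.s.\ in every $H^p$. Take $g=\sum(a_k+\E Y_k)z^k$. It converges in $\D$ because $F$ and $F-g$ do.
\end{proof}

\begin{remark}\label{rem:compare}
Write $v(X)=\E\min\{1,|X-X'|^2\}$. For real $X$,
\[
t^2(1-Q(X,t))\le t^2\,\PP(|X-X'|>t/2)\le\max\{4,t^2\}\,v(X).
\]
If $|X|\le M$, then ${\rm Var}[X]\le\max\{1,4M^2\}\,v(X)$. If $X$ is symmetric, then $\E\min\{1,|X|^2\}\le2v(X)$. Hence \eqref{eq:D} follows from the hypothesis of Theorem \ref{thm:DV}, from that of Theorem \ref{thm:NNS}, and from $\sum{\rm Var}[X_k]=\infty$ in the uniformly bounded case. The bounded example in \cite[\S3.3]{DV} satisfies \eqref{eq:D} but not the hypothesis of Theorem \ref{thm:DV}.
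\end{remark}

The logarithmic result of \cite[\S3.5]{DV} assumes centred coefficients with uniformly bounded variances and densities. Given \eqref{eq:D}, a mild condition on a single coefficient is enough.

\begin{corollary}\label{cor:log}
Suppose that \eqref{eq:D} holds and that $\sup_{v\in\C}\E\log^-|X_j-v|<\infty$ for some $j$. Then a.s.\ $\sup_r\int_I\log|F(re^{i\theta})|\,d\theta=\infty$ for every arc $I$.
\end{corollary}

\begin{proof}
Conditioning on the other coefficients shows that $\E\int_0^{2\pi}\log^-|F(r_ne^{i\theta})|\,d\theta$ is bounded. By Fatou's lemma, these integrals a.s.\ have a bounded subsequence. On the other hand, $\int_I\log^+|F(r_ne^{i\theta})|\,d\theta\to\infty$ by Theorem \ref{thm:snb}(i).
\end{proof}

When $c_k\to0$ we shall need anti-concentration down to the size of the current coefficient. Call an index $k\ge1$ \emph{good} if $0<|c_k|\le1$ and
\begin{equation}\label{eq:good}
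\sum_{l=1}^k\min\{|c_l|,t\}^2\ge t\qquad\text{for all }t\in\{1,\tfrac12,\tfrac14,\dots\}\text{ with }t\ge|c_k|.
\end{equation}

\begin{lemma}\label{lem:good}
Suppose that $c_k\to0$ in \eqref{eq:shifted}. Then $\sum_{k\ \rm good}|c_k|^2=\infty$. Moreover, if $k$ is good, $0<y\le2/k$ and $0<\eta\le1$, then
\[
\E\int_\eta^1\mu(y,t)\,\frac{dt}t\le C+C|c_k|^{1/8}\log\frac1\eta .
\]
\end{lemma}

\begin{proof}
Fix a dyadic $t$. The indices $k$ with $|c_k|\le t$ which violate the inequality in \eqref{eq:good} contribute at most $t$ to $\sum|c_k|^2$. Summing over $t$ proves the first assertion.

For good $k$ and $y\le2/k$, \eqref{eq:good} gives $S(y,t)\ge e^{-4}/t$ at the dyadic points of $[|c_k|,1]$. Since $S$ decreases in $t$, Lemma \ref{lem:smallball} gives $\E\mu(y,t)\le C\max\{t,|c_k|\}^{1/8}$ for all $t\le1$. It remains to integrate.
\end{proof}

\subsection{The Picard property}\label{S:picard}

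The analytic core of Theorem \ref{thm:picard} is the following deterministic statement, proved in Appendix \ref{A:lower}. It concerns zero-free functions which agree up to small constants and frequencies at least $m$, but which are visibly different at a height of order $1/m$.

\begin{proposition}\label{prop:lower}
Given $K\ge1$ and $\ell>0$, there is $C$ with the following property. Let $m\ge1/\ell$, $M\ge1$, $0<s\le e^{-13K}$ and $y_0=m^{-1}\log(1/s)$. Let $\mathcal A$ be a finite family of holomorphic functions on $\HH$, each $K$-tame on $H_{4\ell}$, such that:
\begin{itemize}
\item[(a)] for any $A,B\in\mathcal A$ there is a constant $d$ with $|d|\le s^{12}$ and $|B-A-d|\le Me^{-my}$ on $\{y\ge1/m\}$;
\item[(b)] for each real $x$ there are $A,B\in\mathcal A$ with $|B(x+iy_0)-A(x+iy_0)|\ge s^4$.
\end{itemize}
Then every $A\in\mathcal A$ satisfies
\[
\log\frac1{|A(x+iy)|}\le\Big(\frac{C\log(M/s)}{my}\Big)^{K+1}\qquad\text{for }|x|\le\ell,\ \ 0<y\le1/m .
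\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
By Hurwitz's theorem, the holomorphic functions which omit some value of modulus at most $n$ on a given domain form a closed set. So the events below are measurable, and by Lemma \ref{lem:reduction} we may assume that $F$ is of the form \eqref{eq:shifted}.

Suppose that the theorem fails. By countability, there is a half-disc centred on the real axis on which $G_\e$ omits a value, for all $\e$ in an event $E_0$ of positive probability. By Lemma \ref{lem:labels}(i), there is $k\ge1$ with $c_k\ne0$ and $\PP(E_0\cap\sigma_kE_0)>0$. For $\e$ in this intersection, Lemma \ref{lem:tame} applies to $G_\e-w$ and $G_{\sigma_k\e}-w'$, where $w,w'$ are omitted values. Using countability again and rotating the disc, we find $K\ge1$ and $0<\ell\le1$ such that
\[
E=\{\e:\ G_\e-w\text{ is $K$-tame on $H_{5\ell}$ for some }|w|\le K\}
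\]
has positive probability. The admissible pairs $(\e,w)$ form a compact set. So we can choose $w=w(\e)$ measurably, for instance as the lexicographically smallest one. Put $A_\e=G_\e-w(\e)$ for $\e\in E$.

\begin{claim}\label{claim}
There are $y_n\to0$, numbers $\eta_n\in(0,1]$ and events $E_n\subset E$ with $\PP(E_n)\to\PP(E)$, such that
\[
|A_\e(x+iy_n)|\ge\eta_n\quad(\e\in E_n,\ |x|\le\ell),\qquad\quad \sup_n\E\int_{\eta_n}^1\mu(y_n,t)\frac{dt}t<\infty .
\]
\end{claim}

Assume the Claim for the moment, and let $T>1$. Every $v\ge\eta_n$ satisfies $\log v\ge\log T-\int_{\eta_n}^T\mathbf 1_{\{v<t\}}\,dt/t$. For $\e\in E_n$ and large $n$, Lemma \ref{lem:jensen}(i) and \eqref{eq:tame} therefore give
\[
C\ge\int\chi(x)\log|A_\e(x+iy_n)|\,dx\ge\log T\int\chi-\int_{\eta_n}^1\mu(y_n,t)\frac{dt}t-\mu(y_n,T)\log T .
\]
Integrate over $E_n$ and let $n\to\infty$. Lemma \ref{lem:smallball} shows that $\PP(E)\log T\int\chi$ is bounded independently of $T$. This is absurd.
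\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
For small $s$, partition $\{|w|\le K\}$ into $O(s^{-24})$ cells of diameter at most $s^{12}$. Let $W_s(\e)$ be the cell containing $w(\e)$ if $\e\in E$, and an extra symbol otherwise. For small $s$, this function has at most $s^{-25}$ values.

\medskip
\noindent{\bf Case I: $\limsup|c_k|>0$.} Fix $s\le e^{-13K}$ such that $|c_m|\ge s$ for infinitely many $m$, and let $m\to\infty$ through these indices. Put $t_m=m^{-1}\log^+|c_m|$, so that $t_m\to0$. By Lemma \ref{lem:labels}(i), the event $E\cap\{W_s\circ\sigma_m=W_s\}$ has probability $\PP(E)-o(1)$. For $\e$ in this event consider
\[
A=A_\e(\cdot+it_m),\qquad B=A_{\sigma_m\e}(\cdot+it_m),\qquad d=w(\e)-w(\sigma_m\e).
\]
For large $m$ both functions are $K$-tame on $H_{4\ell}$. Also $|d|\le s^{12}$ and $|B-A-d|=2\min\{1,|c_m|\}e^{-my}$. Thus $\{A,B\}$ satisfies (a) with $M=2$, and it satisfies (b) because $2s^2-s^{12}\ge s^4$. Proposition \ref{prop:lower} bounds $|A_\e|$ from below at height $t_m+1/m$ by a constant independent of $m$. Since $\mu\le2\pi$, this proves the Claim.

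\medskip
\noindent{\bf Case II: $c_k\to0$.} Now changing one sign may move $w(\e)$ more than it moves the series. We change blocks of signs instead.

\smallskip
\emph{Choice of blocks.} Let $s_j^2$ be the sum of $|c_k|^2$ over the good $k\in[2^j,2^{j+1})$. By Lemma \ref{lem:good}, $\sum s_j^2=\infty$. After discarding some good indices we may assume in addition that $s_j\to0$. Indeed, if $s_j\not\to0$ then, since $c_k\to0$, we can keep only a subsequence of the blocks and trim the $i$-th one so that its sum lies in $[1/i,2/i]$ for large $i$.

It follows that, for arbitrarily small dyadic $s$, at least $1/s$ of the blocks satisfy $s\le s_j<2s$. Let $s\to0$ through such values. Keeping every fifth block, we obtain $J=\lceil s^{-1/2}\rceil$ sets $\Lambda_1,\dots,\Lambda_J$ of good indices with
\begin{equation}\label{eq:blocks}
\Lambda_j\subset[m_j,2m_j),\qquad m_{j+1}\ge32m_j,\qquad s^2\le\sum_{k\in\Lambda_j}|c_k|^2\le4s^2,\qquad 4s^2J\le1 .
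\end{equation}
A given block is used for at most one $s$, so $m_1\to\infty$.

\smallskip
\emph{Choice of the family.} Take $j$ from Lemma \ref{lem:labels}(ii), applied to $W_s$ and these sets. Put $m=m_j$ and $\Lambda=\Lambda_j\cup\dots\cup\Lambda_J$, and let
\[
\mathcal C(\e)=\{\e':\ \e'_k=\e_k\text{ for }k\notin\Lambda,\ \ W_s(\e')=W_s(\e)\}.
\]
With probability $1-o(1)$ both of the following hold:
\begin{itemize}
\item[(1)] $\mathcal C(\e)$ has at least $s^{26}2^{|\Lambda|}$ elements;
\item[(2)] for $\e'$ uniform in $\mathcal C(\e)$, the law of $\e'|_{\Lambda_j}$ is within total variation distance $1/20$ of uniform.
\end{itemize}
Indeed, (1) fails with probability at most $s^{-25}s^{26}$. Property (2) fails with probability at most $400\cdot25\log(1/s)/J$. Fix $\e\in E$ with both properties, and let $\mathcal A=\{A_{\e'}:\e'\in\mathcal C(\e)\}$.

\smallskip
\emph{Verification of (b).} Fix $\tau=x+iy_0$ and write
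\[
G_{\e'}(\tau)-G_\e(\tau)=Y+Z-v,\qquad Y=\sum_{k\in\Lambda_j}\e'_kc_ke^{ik\tau},\quad Z=\sum_{k\in\Lambda\setminus\Lambda_j}\e'_kc_ke^{ik\tau},
\]
where $v$ does not depend on $\e'$. For independent uniform signs $\e'_k$, \eqref{eq:blocks} gives $\E|Y|^2\ge s^6$ and $\E|Z|^2\le s^{64}$. Since $\E|Y|^4\le3(\E|Y|^2)^2$, the Paley--Zygmund inequality gives $\PP(|Y|\ge s^3/2)\ge3/16$. By symmetry, $\PP(|Y-v|\ge s^3/2)\ge3/32$.

Now let $\e'$ be uniform in $\mathcal C(\e)$. By (2), the last event still has probability at least $3/32-1/20$. By (1) and Chebyshev's inequality, $|Z|>s^4$ has probability at most $s^{64-8-26}$. Hence some $\e'\in\mathcal C(\e)$ satisfies
\[
|A_{\e'}(\tau)-A_\e(\tau)|\ge s^3/2-s^4-s^{12}\ge s^4 .
\]

\smallskip
\emph{Verification of (a).} Let $k\in\Lambda$ maximize $|c_k|^{-1}e^{-k/m}$. This index does not depend on $\e$. For $y\ge1/m$,
\[
2\sum_{l\in\Lambda}|c_l|e^{-ly}\le2e^{-my}\sum_{l\in\Lambda}|c_l|^2\cdot|c_l|^{-1}e^{1-l/m}\le\frac2{|c_k|}\,e^{-my}.
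\]
The values $w(\e')$, $\e'\in\mathcal C(\e)$, lie in one cell. So (a) holds with $M=2/|c_k|$.

\smallskip
\emph{Conclusion.} Comparing $k$ with an element of $\Lambda_j$ gives $|c_k|^{-1}e^{-k/m}\ge(2e^2s)^{-1}$. For small $s$ it follows that $|c_k|\le2es$ and $k/m\le\log(1/|c_k|)$. In particular, $\log(M/s)\le C\log(1/|c_k|)$. Proposition \ref{prop:lower}, applied at height $y=1/k$, gives $|A_\e(x+i/k)|\ge\eta$ for $|x|\le\ell$, where
\[
\log(1/\eta)=C\big(\log(1/|c_k|)\big)^{2K+2}.
\]
The index $k$ is good, so $\E\int_\eta^1\mu(1/k,t)\,dt/t\le C$ by Lemma \ref{lem:good}. Finally, $k\ge m_1\to\infty$.
\end{proof}

\subsection{Failure of the local Blaschke condition}\label{S:blaschke}

For a prescribed target it is enough to change one sign. The argument is modelled on the proof of Nevanlinna's second main theorem. The error term $\log\frac1{1-r}$ of that theorem would be fatal here. At $1-r\approx1/m$, however, it is cancelled by the factor $m$ in the derivative of $z^m$.

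\begin{proof}[Proof of Theorem \ref{thm:blaschke}]
By Lemma \ref{lem:reduction} we may assume that $F$ is of the form \eqref{eq:shifted}. Absorbing the target into $f$, we need only consider zeros. Suppose that the theorem fails. After a rotation there are $0<\ell\le1$ and an event $E_0$ of positive probability on which $G_\e\not\equiv0$ and the zeros $p\in H_{8\ell}$ of $G_\e$ satisfy $\sum\im p<\infty$.

\smallskip
\emph{Step 1: an a priori bound.} Choose $k$ with $c_k\ne0$ and $\PP(E_0\cap\sigma_kE_0)>0$. On this intersection, the zeros and the $1$-points of $G_\e/(2\e_kc_ke^{ik\tau})$ in $H_{8\ell}$ have summable imaginary parts. Transplanting to $\D$ and using Fact \ref{f:smt}, we see that $\log|G_\e|$ is integrable over $H_{4\ell}$. By countability, there are $K$, a disc $D(\tau_0,1/K)\subset H_{4\ell}$, and an event $E$ of positive probability on which $G_\e$ has no zero in that disc and
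\begin{equation}\label{eq:apriori}
N_0(G_\e)\le K,\qquad\iint_{H_{4\ell}}\big|\log|G_\e|\big|\le K,\qquad|G_\e'(\tau_0)/G_\e(\tau_0)|\le K .
\end{equation}
Lemma \ref{lem:grad} with $\omega=1$, and the inequality $\log^+v\le\rho v+\log^+(1/\rho)$, then give
\begin{equation}\label{eq:apriori2}
\iint_{H_{4\ell}}\log^+|G_\e'/G_\e|\le C\qquad(\e\in E).
\end{equation}

\smallskip
\emph{Step 2: choice of scale.} If $\limsup|c_k|>0$, let $m\to\infty$ along a sequence on which $|c_m|$ is bounded below. Otherwise let $m\to\infty$ through the good indices. Put $t_m=m^{-1}\log^+|c_m|$, $\eta=\frac14\min\{1,|c_m|\}$, and
\[
R=(-\ell,\ell)\times\Big(t_m+\frac1m,\ t_m+\frac2m\Big),
\]
\[
U(\e)=\fint_R\chi\big|\log|G_\e|\big|,\qquad V(\e)=\fint_R\log^-\max\{|G_\e|,\eta\}.
\]
The expectation $\E V$ stays bounded. This is trivial in the first case and follows from Lemma \ref{lem:good} in the second. On the other hand, $U\to\infty$ in probability by Lemma \ref{lem:smallball}. Since $\PP(E\cap\sigma_mE)\to\PP(E)>0$, we reach a contradiction once we prove that, for large $m$,
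\begin{equation}\label{eq:closed}
U(\e)+U(\sigma_m\e)\le C+4V(\e)+4V(\sigma_m\e)\qquad(\e\in E\cap\sigma_mE).
\end{equation}

\smallskip
\emph{Step 3: proof of \eqref{eq:closed}.} Let $A=G_\e$, $B=G_{\sigma_m\e}$ and $P=A-B=2\e_mc_me^{im\tau}$. Put $\alpha=A'/(mA)$ and $\beta=B'/(mB)$. From $P'=imP$ we get the identity
\[
\frac PA=\frac{\alpha-\beta}{i-\beta}.
\]
On $R$ we have $|P|\ge\eta$, and therefore
\begin{equation}\label{eq:pointwise}
\log^-|A|\le\log^-\max\{|A|,\eta\}+\log2+\log^+|\alpha|+\log^+|\beta|+\log^-|i-\beta| .
\end{equation}

The poles of $i-\beta$ are zeros of $B$, and $|i-\beta(\tau_0)|\ge1/2$ for $m\ge2K$. By \eqref{eq:apriori}, \eqref{eq:apriori2} and Lemma \ref{lem:jensen}(ii), we have $\iint_{H_{2\ell}}|\log|i-\beta||\le C$. Now apply Lemma \ref{lem:jensen}(i) to $i-\beta$ and to $A$, and average over the heights in $R$. This gives
\[
\fint_R\chi\log^-|i-\beta|\le C+\fint_R\chi\log^+|\beta|,\qquad\quad U(\e)\le C+2\fint_R\chi\log^-|A| .
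\]
Together with \eqref{eq:pointwise}, these yield
\begin{equation}\label{eq:almost}
U(\e)\le C+2V(\e)+2\fint_R\chi\log^+|\alpha|+4\fint_R\chi\log^+|\beta| .
\end{equation}

Let $\rho={\rm dist}(\cdot,\partial R)$. Lemma \ref{lem:grad} with $\omega=\chi$ gives $\fint_R\chi\,m\rho|\alpha|\le CU(\e)$. Also, $\fint_R\log^+\frac1{m\rho}\le C$. For any $\gamma>0$ we have $\log^+|\alpha|\le\gamma m\rho|\alpha|+\log^+\frac1{\gamma m\rho}$. Taking a small constant $\gamma$, and arguing in the same way for $\beta$, we obtain
\[
\fint_R\chi\log^+|\alpha|\le C+\tfrac1{12}U(\e),\qquad\fint_R\chi\log^+|\beta|\le C+\tfrac1{12}U(\sigma_m\e).
\]
Insert these bounds in \eqref{eq:almost}, and add the same inequality with $\e$ and $\sigma_m\e$ exchanged. The finite quantity $U(\e)+U(\sigma_m\e)$ then appears on the right with coefficient $1/2$, and \eqref{eq:closed} follows.
\end{proof}

\subsection{Random exceptional values}\label{S:example}

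For a polynomial $q$ write $\mathsf m(q)=\fint_\T\log|q|$. The next lemma, proved in Appendix \ref{A:step}, shows that one common correction can hide the addition of $\pm z^n$ from Jensen's formula. It is essential that the polynomials be distinct.

\begin{lemma}\label{lem:step}
Let $q_1,\dots,q_N$ be distinct non-zero polynomials, let $e_1,\dots,e_N\in\{-1,1\}$, and let $0<\eta<1$. For arbitrarily large $n$ there is a polynomial $h$ with $h(0)=0$ and $|h|\le\eta$ on $D(0,1-\eta)$, such that
\[
\mathsf m(q_b+h+e_bz^n)\le\mathsf m(q_b)+\eta\qquad(1\le b\le N).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Starting from $f_0=2$, we construct polynomials $f_j$, integers $n_j$ and numbers $0<\delta_j\le2^{-j}$. Write
\[
p_j^\e=f_j+\sum_{i=1}^j\e_i(z^{n_i}-\delta_i).
\]
At stage $j$, take $\delta_j$ so small that the $2^j$ polynomials $p_{j-1}^\e-\e_j\delta_j$ are distinct and non-zero, and that $\mathsf m(p_{j-1}^\e-\e_j\delta_j)\le\mathsf m(p_{j-1}^\e)+2^{-j}$. The last requirement can be met by Fatou's lemma. Apply Lemma \ref{lem:step} to these polynomials, with the signs $\e_j$ and with $\eta=2^{-j}$. This gives $n_j>n_{j-1}$ and $h$. Put $f_j=f_{j-1}+h$.

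For all $j$ and $\e$ we now have $p_j^\e(0)\ge1$ and $\mathsf m(p_j^\e)\le2+\log2$. By Jensen's formula, the zeros of $p_j^\e$ in $\D$ satisfy $\sum(1-|z|)\le2+\log2$. The $f_j$ converge locally uniformly to some $f$, and $p_j^\e\to F-w$ with $w=\sum_j\e_j\delta_j$. The limit does not vanish at the origin. By Hurwitz's theorem, its zeros satisfy the same bound.
\end{proof}

With independent uniform signs, this series has independent coefficients, satisfies \eqref{eq:D}, and a.s.\ has radius of convergence $1$.

\section{Further questions and remarks}

Theorem \ref{thm:blaschke} answers the qualitative part of the question on zeros in \cite[\S4]{DV}. The hypothesis of Theorem \ref{thm:DV} forces infinitely many zeros, and they violate the Blaschke condition near every boundary point. We make no claim about the rate at which they approach the circle.

By Theorem \ref{thm:blaschke} and Jensen's formula, the conclusion of Corollary \ref{cor:log} holds for $I=\T$ under \eqref{eq:D} alone. We have not decided whether the extra hypothesis can be dropped for proper arcs. The difficulty is that $\log|F|$ may be very negative near the endpoints.

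Condition \eqref{eq:D} cannot be omitted from Theorem \ref{thm:picard}, as bounded series show. It is not necessary for $F(\D)=\C$, however. Nishry and Paquette \cite{NP} proved this equality for unbounded Gaussian series in $H^2$ with regular variances. Our method needs logarithmic integrals to diverge and says nothing about that regime.

\appendix

\section{Proof of Proposition \ref{prop:lower}}\label{A:lower}

We first show that smallness propagates towards the real axis. The argument is a version of the maximum principle of Lehto and Virtanen for normal functions \cite{LV}.

\begin{lemma}\label{lem:descent}
Let $K',\beta>0$, and let $g$ be holomorphic on $D(\tau',y')$, where $\tau'=x'+iy'$. Suppose that $y|g'|\le K'$ wherever $|g|=1$, and that $\log|g|\le-\beta y'$ on $D(\tau',y'/2)$. Then
\[
\log|g(x'+iy)|\le K'-\beta y\qquad\text{for }K'/\beta<y\le y'.
\]
\end{lemma}

\begin{proof}
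Use the variable $z=(\tau-\tau')/y'$, and put $L=\beta y'$. Then $(1-|z|)|dg/dz|\le K'$ wherever $|g|=1$. Let $r\in(1/2,1]$ be maximal with $|g|\le1$ on $\{|z|<r\}$. By the three circles theorem,
\[
\log|g|\le-L\,\frac{\log(r/|z|)}{\log(2r)}\le-L(r-|z|)\qquad(1/2\le|z|<r).
\]
The resulting bound is trivial for $|z|<1/2$. If $r<1$, there is a point with $|z|=r$ and $|g|=1$, and at that point the bound forces $|dg/dz|\ge L$. So in all cases $r\ge1-K'/L$. Thus $\log|g|\le K'-L(1-|z|)$ whenever $1-|z|>K'/L$. On the vertical segment below $\tau'$ we have $1-|z|=y/y'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We argue by contradiction and rescale at an extremal point, in the spirit of Zalcman's lemma \cite{Zal}. Write $h_A=\log(1/|A|)$, $\kappa=\log(1/s)$ and $\Gamma=\log(M/s)$.

Suppose that for every $n$ there are data $m,M,s,\mathcal A$ for which the conclusion fails with $C=n$, say for $A_1\in\mathcal A$ at $x_1+iy_1$. We suppress the dependence on $n$, take $n$ large, and pass to subsequences freely.

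Put $y_2=n\Gamma/m$, so that $y_2/y_1\ge n\Gamma$. We have
\[
(y_2/y_1)^{K+1}<h_{A_1}(x_1+iy_1)\le K/y_1 .
\]
Hence $y_2\le K/n$ and $m\to\infty$. By \eqref{eq:tame}, for $y_1\le y\le y_2$,
\[
1+|h_{A_1}(x_1+iy)|\ge(y_1/y)^K\big(1+h_{A_1}(x_1+iy_1)\big)>n\Gamma .
\]
In particular $h_{A_1}$ does not change sign on this segment, so
\begin{equation}\label{eq:start}
h_{A_1}(x_1+iy_2)\ge n\Gamma-1 .
\end{equation}

\smallskip
\emph{Step 1: an extremal point.} On the triangle $\mathcal T=\{y>0,\ |x|+y\le2\ell\}$ consider the harmonic function
\[
\Phi(\tau)=2K\re\Big(\frac1{2\ell+\tau}+\frac1{2\ell-\tau}\Big).
\]
It decreases in $y$. It is at least $K/(4\ell)$ on $\mathcal T$, and at most $4K/\ell$ where $|x|\le\ell$. On the two slanted sides, $\Phi\ge K/y\ge h_A$ for every $A\in\mathcal A$. Let
\[
\lambda=\max_{A\in\mathcal A}\ \max_{\tau\in\mathcal T}\ \frac{\min\{h_A(\tau),24my\}}{\Phi(\tau)} .
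\]
By \eqref{eq:start}, $\lambda\ge(n\Gamma-1)\ell/(4K)>1$. The maximum is attained because the quotient is at most $96\ell my/K$. Let it be attained at $A$ and $\tau_*=x_*+iy_*$. Since $\lambda>1$, the point $\tau_*$ is interior.

If $h_A(\tau_*)>24my_*$, moving upwards increases the quotient. If $h_A(\tau_*)<24my_*$, the harmonic function $h_A-\lambda\Phi$ has a local maximum equal to $0$. It then vanishes identically, which is impossible on the slanted sides. Therefore
\[
L:=h_A(\tau_*)=24my_*=\lambda\Phi(\tau_*)\ge(n\Gamma-1)/16 .
\]
So $L/\Gamma\to\infty$. Also $y_*\to0$, because $24my_*\le K/y_*$. Moreover,
\begin{equation}\label{eq:above}
h_B(x_*+iy)\le L\qquad\text{for all }B\in\mathcal A\text{ and }y_*\le y\le\ell .
\end{equation}
Indeed, if $y>y_*$ and the point lies in $\mathcal T$, then $\min\{h_B,24my\}\le\lambda\Phi\le L<24my$ there. If the point lies above the height $\bar y=2\ell-|x_*|$ at which the vertical line leaves $\mathcal T$, then $h_B\le K/\bar y\le\Phi(x_*+i\bar y)\le L$. The case $y=y_*$ follows by continuity.

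\smallskip
\emph{Step 2: rescaling.} By (b), we can choose $B\in\mathcal A$ with
\begin{equation}\label{eq:far}
|B(x_*+iy_0)-A(x_*+iy_0)|\ge s^4/2 .
\end{equation}
Let $d$ be the constant given by (a). Then $|B(\tau_*)|\le e^{-L}+s^{12}+Me^{-L/24}\le1$, so $0\le h_B(\tau_*)\le L$.

Use the variable $\zeta\in\HH$ defined by $\tau=x_*+y_*\zeta$. Each compact set of $\zeta$'s eventually corresponds to points of $H_{4\ell}$ with $y\ge1/m$. By \eqref{eq:tame}, $1+|h_A|$ and $1+|h_B|$ vary by bounded factors on such a set. Along a subsequence we therefore have, locally uniformly on $\HH$,
\[
h_A/L\to a,\qquad h_B/L\to b,\qquad L^{-1}\log(1/|d|)\to\delta\in[0,\infty].
\]
Here $a$ and $b$ are harmonic, $a>0$ and $a(i)=1$. By \eqref{eq:above}, $a(48i)\le1$ and $b(48i)\le1$. We claim that
\begin{equation}\label{eq:alt}
b\equiv a\qquad\text{or}\qquad b\equiv\delta .
\end{equation}

By (a), $|B-A-d|\le\exp(-L(\im\zeta/24-o(1)))$. On a small disc $\Delta$ centred at $48i$ we have $a<\im\zeta/24$. So at each point of $\Delta$ the minimum of $a,b,\delta$ is attained at least twice. Otherwise one of $|A|,|B|,|d|$ would be exponentially larger than the other two and than $|B-A-d|$.

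If \eqref{eq:alt} fails, the sets $\{b=a\}$ and $\{b=\delta\}$ are nowhere dense. Then $a=\delta\le b$ on a dense subset of $\Delta$, and hence on all of $\Delta$. It follows that $a\equiv\delta=1$ and that $b\ge1$ on $\Delta$. As $b(48i)\le1$, the minimum principle gives $b\equiv1=\delta$. This contradiction proves \eqref{eq:alt}.

\smallskip
\emph{Step 3: return to height $y_0$.} Recall that $my_0=\kappa\ge13K$, and note that $y_0/y_*\to0$. By Harnack's inequality, $a\ge1/3$ on $D(i,1/2)$. So $h_A\ge L/4=6my_*$ on $D(\tau_*,y_*/2)$. Lemma \ref{lem:descent}, with $K'=K$ and $\beta=6m$, gives
\[
|A(x_*+iy_0)|\le e^Ks^6\le s^5 .
\]
We now prove the same bound for $B$. This contradicts \eqref{eq:far} and completes the proof.

If $b\equiv a$, the same argument applies to $B$.

If $b\equiv\delta>0$, put $y'=\min\{1,\delta\}y_*$. Then $h_B\ge\delta L/4\ge6my'$ on $D(x_*+iy',y'/2)$, and Lemma \ref{lem:descent} applies as before.

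Finally, let $b\equiv\delta=0$. Then $d\ne0$, and both $\log(1/|d|)$ and $\log M$ are $o(my_*)$. So on $D(\tau_*,y_*/2)$,
\[
|B/d-1|\le\big(e^{-6my_*}+Me^{-my_*/2}\big)/|d|\le e^{-my_*/3}.
\]
Since $B$ has no zeros in $D(\tau_*,y_*)$, we can define there
\[
g=\frac{2\log(B/d)}{\log(1/|d|)},
\]
with the branch that is principal on the smaller disc. As $\log(1/|d|)\ge4$, we have $|g|\le e^{-my_*/3}$ on the smaller disc. Where $|g|=1$ we have $|\log|B||\le\frac32\log(1/|d|)$, so $y|g'|\le4K$ by \eqref{eq:tame}. Lemma \ref{lem:descent}, with $K'=4K$ and $\beta=m/3$, gives $|g(x_*+iy_0)|\le e^{4K-\kappa/3}\le1$. Hence $|B(x_*+iy_0)|\le|d|^{1/2}\le s^6$.
\end{proof}

\section{Proof of Lemma \ref{lem:step}}\label{A:step}

We first solve the problem with two extra variables $u,v\in\T$, and then replace them by high powers of $z$. This device is familiar from the construction of analytic discs by Poletsky \cite{Pol} and by Bu and Schachermayer \cite{BuS}.

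\smallskip
\emph{Step 1: a fixed point of the circle.} For all but finitely many $z_0\in\T$, the numbers $a_b=-q_b(z_0)$ are distinct and non-zero. Fix such a $z_0$, and take $R>2+\max_b|a_b|$. Let $\phi$ be a universal covering map of $\D$ onto $D(0,R)\setminus\{a_1,\dots,a_N\}$ with $\phi(0)=0$.

Radial limits of a covering map lie on the boundary of its image. A non-constant bounded holomorphic function has a given radial limit only on a null set. Hence $|\phi(ru)|\to R$ as $r\uparrow1$, for a.e.\ $u\in\T$.

Let $\lambda:\C\to[-1,1]$ be Lipschitz, with constant $L\ge1$, and satisfy $\lambda(a_b)=e_b$. Put
\[
k_{z_0}(u,v)=\phi(ru)-\lambda(\phi(ru))\,v .
\]
Writing $\phi$ for $\phi(ru)$, we have
\begin{align*}
\fint_\T\log|q_b(z_0)+k_{z_0}+e_bv|\,|dv|&=\log\max\{|\phi-a_b|,\ |e_b-\lambda(\phi)|\}\\
&\le\log|\phi-a_b|+\mathbf 1_{\{|\phi-a_b|<2\}}\log L .
\end{align*}
Average over $u$. The first term gives $\log|a_b|$, because $\phi$ omits $a_b$. The second tends to $0$ as $r\uparrow1$. So, for $r$ close to $1$, the inequalities
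\begin{equation}\label{eq:fibre}
\fint_{\T^2}\log|q_b(z)+k_{z_0}(u,v)+e_bv|<\log|q_b(z)|+\eta/2\qquad(1\le b\le N)
\end{equation}
hold at $z=z_0$. The left side is upper semicontinuous in $z$, so they hold on a neighbourhood of $z_0$.

\smallskip
\emph{Step 2: patching.} Finitely many of these neighbourhoods cover $\T$ up to a set $S$ of arbitrarily small measure. Make them disjoint. Define $k(z,u,v)$ to be the corresponding $k_{z_0}(u,v)$ on each of them, and $0$ for $z\in S$. For $z\in S$, the mean of $\log|q_b(z)+e_bv|$ exceeds $\log|q_b(z)|$ by $\log^-|q_b(z)|$, which is integrable. Hence, if $S$ is small enough,
\begin{equation}\label{eq:torus}
\fint_{\T^3}\log|q_b(z)+k(z,u,v)+e_bv|<\mathsf m(q_b)+\eta\qquad(1\le b\le N).
\end{equation}
The function $k$ is bounded. Its Fourier series contains only monomials $z^iu^jv^l$ with $l=1$, or with $l=0$ and $j\ge1$. Its Fej\'er means have the same property, are uniformly bounded, and converge to $k$ almost everywhere along a subsequence. By Fatou's lemma, we may therefore assume in \eqref{eq:torus} that $k$ is a trigonometric polynomial.

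\smallskip
\emph{Step 3: substitution.} Put $h(z)=k(z,z^\nu,z^{\nu^2})$ and $n=\nu^2$. For large $\nu$ every exponent in $h$ is at least $\nu/2$, while the sum of the moduli of its coefficients stays bounded. So $h$ is a polynomial with $h(0)=0$ and $|h|\le\eta$ on $D(0,1-\eta)$.

As $\nu\to\infty$, the image of normalized arc length under $z\mapsto(z,z^\nu,z^{\nu^2})$ converges weakly to Haar measure on $\T^3$, as one checks on characters. The integrand in \eqref{eq:torus} is upper semicontinuous and bounded above. Therefore $\mathsf m(q_b+h+e_bz^n)<\mathsf m(q_b)+\eta$ for all $b$ and all large $\nu$. \hfill$\Box$

\end{document}
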